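\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Beurling densities and frames of exponentials on small neighborhoods of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabardo and Lai computed the limits of the optimal frame bounds of a measure $\mu$ on shrinking neighborhoods of a finite set $K\subset\R^d$, in terms of Beurling densities. We compute these limits for every compact set $K$, and we show that the original formula holds for all $\mu$ if and only if $K$ is countable. We then construct a single discrete set $\Lambda$ whose exponentials form an almost tight frame on every set, bounded or not, of small logarithmic Hausdorff content. In particular, both limiting frame bounds of $\Lambda$ equal $1$ for every compact set of Hausdorff dimension less than $d$. The exponent of the logarithmic weight can be any $p>1$ and cannot be any $p<1$, and no discrete set is asymptotically tight for all compact sets of measure zero. We also give an explicit discrete set that is asymptotically tight for all finite sets, which answers two questions of Gabardo and Lai.
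\end{abstract}
\noindent\textbf{\textit{Keywords:}} Frame, Beurling density, Hausdorff content, universal sampling.\\
\textbf{\textit{Mathematics Subject Classification:}} Primary 42C15; Secondary 42A75, 94A20.

\section{Introduction}

Let $\mu$ be a positive, locally finite Borel measure on $\R^d$ and let $E\subset\R^d$ be measurable with $0<|E|<\infty$. Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. We denote by $A(\mu,E)$ and $B(\mu,E)$ the best constants in
$$
A\,\|f\|_2^2\le\int_{\R^d}|\hat f(\xi)|^2\,d\mu(\xi)\le B\,\|f\|_2^2,\quad f\in L^2(E).
$$
They do not change when $E$ is translated. As in \cite{GL}, $\mu$ is an {\it $\F$-measure} for $L^2(E)$ if $0<A(\mu,E)\le B(\mu,E)<\infty$. For $\mu=\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$, this says that the exponentials with frequencies in $\Lambda$ form a frame in the sense of Duffin and Schaeffer \cite{DS}.

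Since the work of Landau \cite{La}, frame properties have been studied through the {\it Beurling densities}
$$
\D^-(\mu)=\liminf_{h\to\infty}\inf_{t\in\R^d}\frac{\mu(t+Q_h)}{h^d},\qquad
\D^+(\mu)=\limsup_{h\to\infty}\sup_{t\in\R^d}\frac{\mu(t+Q_h)}{h^d},
$$
where $Q_h=[-h/2,h/2]^d$. The measure $\mu$ is {\it translation-bounded} if $\D^+(\mu)<\infty$. This condition is necessary for $B(\mu,E)<\infty$, and it is sufficient when $E$ is bounded (see \cite{GL}).

For a non-empty compact set $K$, put $K_\epsilon=K+Q_\epsilon$. The {\it limiting frame bounds} of $\mu$ at $K$ are the monotone limits
$$
A_K(\mu)=\lim_{\epsilon\to0}A(\mu,K_\epsilon),\qquad B_K(\mu)=\lim_{\epsilon\to0}B(\mu,K_\epsilon).
$$
Let $\Pi_K$ be the space of trigonometric polynomials $P(\xi)=\sum_ic_i\,e(-x_i\cdot\xi)$ with distinct $x_i\in K$. Define
$$
\D^-_K(\mu)=\inf_P\D^-(|P|^2\mu),\qquad \D^+_K(\mu)=\sup_P\D^+(|P|^2\mu),
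$$
where $P\in\Pi_K$ is normalized by $\sum|c_i|^2=1$. For finite $K$ these are the matrix Beurling densities of Gabardo and Lai, whose main result reads as follows.

\begin{theorem}[{\cite[Section 3]{GL}}]\label{GL}
If $\mu$ is translation-bounded and $K$ is finite, then
\begin{equation}\label{formula}
A_K(\mu)=\D^-_K(\mu)\quad\text{and}\quad B_K(\mu)=\D^+_K(\mu).
\end{equation}
\end{theorem}

Our first goal is to remove the assumption that $K$ is finite. Let $w(\xi)=c\,(1+|\xi|)^{-d-3}$ with $\int w=1$, and let $w_h(\xi)=h^{-d}w(\xi/h)$. We denote by $a_h(\mu,K)$ and $b_h(\mu,K)$ the infimum and the supremum of
$$
\frac{\int|P(\xi)|^2\,w_h(\xi-t)\,d\mu(\xi)}{\int|P(\xi)|^2\,w_h(\xi-t)\,d\xi},\qquad P\in\Pi_K\setminus\{0\},\ t\in\R^d.
$$
The essential difference from $\D^\pm_K$ is that the polynomial is now chosen after the scale $h$.

\begin{theorem}\label{compact}
Let $\mu$ be translation-bounded and let $K$ be any non-empty compact set. Then
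$$
A_K(\mu)=\lim_{h\to\infty}a_h(\mu,K)=\sup_{h>0}a_h(\mu,K),\qquad
B_K(\mu)=\lim_{h\to\infty}b_h(\mu,K)=\inf_{h>0}b_h(\mu,K).
$$
In particular, $\mu$ is an $\F$-measure for some $L^2(K_\epsilon)$ if and only if $a_h(\mu,K)>0$ for some $h$. Moreover, for $h>0$ and $0<\epsilon\le1$,
\begin{equation}\label{quant}
A(\mu,K_\epsilon)^{1/2}\ge a_h(\mu,K)^{1/2}-C\epsilon h,\qquad
B(\mu,K_\epsilon)^{1/2}\le b_h(\mu,K)^{1/2}+C\epsilon h,
\end{equation}
where $C=C_d\,B(\mu,K+Q_1)^{1/2}$.
\end{theorem}

We can also say exactly how far (\ref{formula}) itself extends. Following \cite{GL}, let $\F(\R^d,A,B)$ be the class of measures with $A\le A_F(\mu)\le B_F(\mu)\le B$ for all finite sets $F$. The measures in $\F(\R^d,A,A)$ are the {\it uniform tight $\F$-measures}.

\begin{theorem}\label{countable}
For a non-empty compact set $K\subset\R^d$, the following are equivalent.
\begin{enumerate}[(a)]
\item $K$ is countable.
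\item $A_K(\mu)=\D^-_K(\mu)$ for every translation-bounded $\mu$.
\item $B_K(\mu)=\D^+_K(\mu)$ for every translation-bounded $\mu$.
\end{enumerate}
Moreover, if $K$ is uncountable and $\delta>0$, there is a discrete set $\Lambda$ with $\delta_\Lambda\in\F(\R^d,1,1)$, so that $\D^\pm_K(\delta_\Lambda)=1$, while $A_K(\delta_\Lambda)\le\delta$ and $B_K(\delta_\Lambda)\ge1/\delta$.
\end{theorem}

Our second goal concerns the existence of discrete sets with uniform bounds. Using the frames of Nitzan, Olevskii and Ulanovskii \cite{NOU}, which rest on the solution of the Kadison--Singer problem, Gabardo and Lai found a discrete set $\Lambda$ with $\delta_\Lambda\in\F(\R,A,B)$ for some $0<A<B$. They asked for a deterministic example, and whether $A=B$ is possible. Proposition \ref{explicit} below answers both questions. Much more is true, however, and the right measure of smallness is a Hausdorff content. For $p>0$, let
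$$
c_p(E)=\inf\sum_j\ell_j^d\,\Big[\log_2\big(2+1/\ell_j\big)\,\log_2\big(2+|x_j|\big)\Big]^p,
$$
the infimum being over countable covers of $E$ by open cubes with centers $x_j$ and sides $\ell_j\le1$. Note that $c_p(E)\ge|E|$ and that $c_p$ increases with $p$. A compact set $K$ of Hausdorff dimension less than $d$ has $c_p(K)=0$ for all $p$. By compactness, $c_p(K)=0$ implies $c_p(K_\epsilon)\to0$.

\begin{theorem}\label{universal}
There is a set $\Lambda\subset\R^d$, with one point in each cube $n+[0,1)^d$, $n\in\Z^d$, such that for every $p>1$ and every measurable set $E$ with $c_p(E)\le1$,
$$
\Big|\sum_{\lambda\in\Lambda}|\hat f(\lambda)|^2-\|f\|_2^2\Big|\le C_{d,p}\,c_p(E)^{1/10}\,\|f\|_2^2,\quad f\in L^2(E).
$$
In particular, $A_K(\delta_\Lambda)=B_K(\delta_\Lambda)=1$ for every compact set $K$ of Hausdorff dimension less than $d$.
\end{theorem}

For $m$ cubes of side $\epsilon\le1/2$ with centers in a ball of radius $R\ge2$, the frame bounds are thus close to $1$ as soon as $m\epsilon^d(\log(1/\epsilon)\log R)^p$ is small. The next theorem shows that the threshold $p=1$ is sharp, and that a power of the logarithm is needed even for a fixed compact set.

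\begin{theorem}\label{sharp}
Let $\Lambda\subset\R^d$ be discrete with $0<\D^+(\delta_\Lambda)<\infty$, and let $\delta>0$.
\begin{enumerate}[(a)]
\item If $0<p<1$, there is a union $E$ of two cubes with $c_p(E)\le\delta$ and $A(\delta_\Lambda,E)\le\delta$.
\item If $0<p<1/\log2-1=0.44\ldots$, there is a compact set $K$ with $c_p(K)=0$, $A_K(\delta_\Lambda)\le\delta$ and $B_K(\delta_\Lambda)\ge1/\delta$.
\end{enumerate}
\end{theorem}

Hence ``dimension less than $d$'' cannot be replaced by ``measure zero'' in Theorem \ref{universal}. We do not decide the endpoint $p=1$. The cubes in (a) are far apart, and if only compact sets with $c_p(K)=0$ are considered, our results place the critical exponent in $[1/\log2-1,\,1]$ without determining it. The exponent $1/10$ has not been optimized.

\medskip
Let us compare Theorem \ref{universal} with earlier work. In \cite{NOU,BV} the set of frequencies depends on $E$. The universal sampling sets of Olevskii and Ulanovskii \cite{OU} and of Matei and Meyer \cite{MM} give frames on all compact sets of sufficiently small measure, but with bounds depending on the set. It is shown in \cite{OU} that these bounds cannot depend on the measure alone. Universal completeness, without frame bounds, is studied in \cite{BFLT}.

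In finite dimensions, the analogue of Theorem \ref{universal} is the restricted isometry property of Fourier matrices, and we borrow several ideas from that subject. The use of $L^q$ norms comes from Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT}, and the decomposition into amplitude levels from Bourgain \cite{Bo2} and Haviv and Regev \cite{HR}. Lemma \ref{words} is a version of the descent argument of Burstein, Iosevich and Krause \cite{BIK}, in which one potential pays for the corrections at all levels. Repeated halving of a dense set of frequencies is as in \cite{NOU}. The restricted isometry results concern one scale and a finite set of frequencies. Here we must handle all windows in $\R^d$ and infinitely many scales at once, which is the purpose of Lemma \ref{signs} and of the trees in Proposition \ref{halving}.

\medskip
The paper is organized as follows. Section 2 contains the proofs of Theorem \ref{compact} and of the countable case of Theorem \ref{countable}. Discrete uniform tight $\F$-measures are constructed in Section 3. We treat uncountable sets in Section 4 and prove Theorem \ref{sharp} in the last section.

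\section{Densities relative to a compact set}

Fix a Schwartz function $g$ that is the Fourier transform of a unit vector of $L^2(Q_1)$, and put $g_\epsilon(\xi)=\epsilon^{d/2}g(\epsilon\xi)$. In this section we drop $\mu$ from the notation, write $a_h=a_h(\mu,K)$ and $b_h=b_h(\mu,K)$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$ and $B_1=B(K+Q_1)$.

\begin{lemma}\label{easy}
For every $\epsilon>0$, we have $\liminf_{h\to\infty}a_h\ge A(K_\epsilon)$ and $\limsup_{h\to\infty}b_h\le B(K_\epsilon)$.
\end{lemma}
\begin{proof}
If $P\in\Pi_K$ and $s\in\R^d$, then $P\,g_\epsilon(\cdot-s)$ is the Fourier transform of a function in $L^2(K_\epsilon)$. Apply the frame inequalities to it and integrate against $w_h(s-t)\,ds$. With $\tilde w=w_h*|g_\epsilon|^2$, this gives
$$
A(K_\epsilon)\int|P|^2\,\tilde w(\xi-t)\,d\xi\le\int|P|^2\,\tilde w(\xi-t)\,d\mu\le B(K_\epsilon)\int|P|^2\,\tilde w(\xi-t)\,d\xi.
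$$
Since $|w(x-y)/w(x)-1|\le(1+|y|)^{d+3}-1$, we have
$$
\sup_\xi\Big|\frac{\tilde w(\xi)}{w_h(\xi)}-1\Big|\le\int\big((1+|y|/h)^{d+3}-1\big)|g_\epsilon(y)|^2\,dy\to0,\quad h\to\infty.
$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
It is enough to prove (\ref{quant}). Indeed, letting $\epsilon\to0$ there gives $A_K\ge a_h$ and $B_K\le b_h$ for every $h$, and Lemma \ref{easy} gives the rest.

Choose a measurable map $\phi:K_\epsilon\to K$ with finite range such that $|x-\phi(x)|\le\sqrt d\,\epsilon$. For a unit vector $f\in L^2(K_\epsilon)$ and $t,u\in\R^d$, define
$$
P_t(\xi)=\int f(x)\,e\big(-(x-\phi(x))\cdot t-\phi(x)\cdot\xi\big)\,dx,\qquad
f_u(x)=f(x)\,e\big((x-\phi(x))\cdot u\big).
$$
Then $P_t\in\Pi_K$ and $P_{\xi-u}(\xi)=\hat f_u(\xi)$. Thus, for any positive measure $\nu$,
$$
\iint|P_t(\xi)|^2w_h(\xi-t)\,d\nu(\xi)\,dt=\int w_h(u)\,\|\hat f_u\|_\nu^2\,du.
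$$
The right-hand side equals $1$ when $\nu$ is Lebesgue measure. By the definition of $a_h$ and $b_h$, we obtain
$$
a_h\le\int w_h(u)\,\|\hat f_u\|^2_\mu\,du\le b_h.
$$
Finally, $\|\hat f_u-\hat f\|_\mu\le2\pi\sqrt d\,B_1^{1/2}\epsilon|u|$ and $\int|u|^2w_h(u)\,du=C_dh^2$. Minkowski's inequality in $L^2(w_h\,du)$ now gives (\ref{quant}).
\end{proof}

\begin{proposition}\label{ctble}
If $K$ is countable and $\mu$ is translation-bounded, then (\ref{formula}) holds.
\end{proposition}
\begin{proof}
By Theorem \ref{GL}, $\D^-_K=\inf_FA_F$ and $\D^+_K=\sup_FB_F$, where $F\subset K$ is finite. Hence $A_K\le\D^-_K$ and $B_K\ge\D^+_K$.

Conversely, take $\epsilon_n\to0$ and unit vectors $f_n\in L^2(K_{\epsilon_n})$ such that $\|\hat f_n\|_\mu^2$ converges to a limit $\kappa$. We may assume that $|f_n|^2dx$ converges weakly to a probability measure $\sigma$ on $K$. As $K$ is countable, for $0<\delta<1$ there is a finite set $F\subset K$ with $\sigma(K\setminus F)<\delta^2$. For fixed $\rho>0$, the part of $f_n$ outside $F_\rho$ has norm at most $\delta$ when $n$ is large. Therefore
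$$
(1-\delta)A(F_\rho)^{1/2}-\delta B_1^{1/2}\le\kappa^{1/2}\le B(F_\rho)^{1/2}+\delta B_1^{1/2}.
$$
Letting $\rho\to0$ and then $\delta\to0$, we get $\D^-_K\le\kappa\le\D^+_K$. We can choose the $f_n$ so that $\kappa=A_K$, and also so that $\kappa=B_K$.
\end{proof}

We end this section with a criterion. Expanding $|P|^2$ and using Theorem \ref{GL}, we see that $\mu\in\F(\R^d,1,1)$ whenever, for each $x\in\R^d$,
\begin{equation}\label{criterion}
\lim_{h\to\infty}\frac1{h^d}\int_{t+Q_h}e(x\cdot\xi)\,d\mu(\xi)=
\begin{cases}1,&x=0,\\0,&x\ne0,\end{cases}\qquad\text{uniformly in }t.
\end{equation}

\section{Existence of discrete uniform tight $\F$-measures}

We begin with the explicit example. Here $\{y\}$ is the fractional part of $y$.

\begin{proposition}\label{explicit}
Let $\alpha$ be irrational and let $\Lambda_0$ consist of the numbers $n+\{\alpha n^2\}$, $n\in\Z$. Then $\delta_{\Lambda_0^d}\in\F(\R^d,1,1)$.
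\end{proposition}
\begin{proof}
We check (\ref{criterion}). It suffices to treat $d=1$ and $x\ne0$. Let $\operatorname{Av}$ denote an average over $N$ consecutive integers $n$. By Weyl's estimate, $\operatorname{Av}e(k\alpha n^2+xn)\to0$ as $N\to\infty$ for each integer $k\neq0$, uniformly in $x$ and in the starting point. For $\varphi(y)=e(x\{y\})$, there are $1$-periodic trigonometric polynomials $P,P'$ with $|\varphi-P|\le P'$ and $\int_0^1P'$ arbitrarily small. Hence, uniformly in the starting point,
$$
\operatorname{Av}e\big(x(n+\{\alpha n^2\})\big)=\Big(\int_0^1e(xy)\,dy\Big)\operatorname{Av}e(xn)+o(1).
$$
The first factor vanishes if $x\in\Z\setminus\{0\}$, and the second tends to $0$ if $x\notin\Z$.
\end{proof}

The proof of Theorem \ref{universal} requires some preparation. A {\it dyadic cube of order $l\ge0$} is a set $2^l(n+[0,1)^d)$ with $n\in\Z^d$, and a {\it unit cube} is one of order $0$. Until the end of Proposition \ref{halving}, $X$ is a family of points of $\R^d$, with repetitions allowed, having an even number of points, at most $N$, in each unit cube. Here $N\ge2$. A map $r:X\to\{\pm1\}$ is {\it balanced} if its sum over each unit cube is zero.

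\begin{lemma}\label{signs}
Suppose that each dyadic cube $I$ carries a countable family of functions $v:X\cap I\to\R$ with costs $b(v)\ge0$ such that $\sum_ve^{-b(v)}\le1$. Then there is a balanced map $r$ such that, for every $I$ of order $l$ and every $v$ in its family,
\begin{equation}\label{signineq}
\Big|\sum_{\xi\in X\cap I}r(\xi)v(\xi)\Big|\le3\,\|v\|_2\,\big(b(v)+l+3\big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Call a random balanced map $r$ on $X\cap I$ {\it $\kappa$-good} if $r$ and $-r$ have the same law and $\E\exp\langle r,a\rangle\le\exp(\kappa\|a\|_2^2)$ for all real $a$. On a unit cube, pair the points and give the two points of each pair opposite random signs, independently for different pairs. This is $1$-good. Independent $\kappa$-good maps on the $2^d$ children of a dyadic cube form a $\kappa$-good map on that cube.

Suppose that $r$ is $\kappa$-good on a cube $I$ of order $l$, with $\kappa\le2$. Then
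$$
\mathbb P\big(|\langle r,v\rangle|>y\|v\|_2\big)\le2e^{-y^2/8}.
$$
So the event $G$ that (\ref{signineq}) holds for the whole family of $I$ has probability at least $1-\pi_l$, where $\pi_l=2e^{-l-3}$. Since $G$ is symmetric and $\cosh\ge1$,
$$
\E\big(e^{\langle r,a\rangle}\mid G\big)=\E\big(\cosh\langle r,a\rangle\mid G\big)
\le1+\frac{e^{\kappa\|a\|_2^2}-1}{1-\pi_l}\le\exp\Big(\frac{\kappa\|a\|_2^2}{1-\pi_l}\Big),
$$
the last step being Bernoulli's inequality. Conditioning on $G$ therefore yields a $\kappa/(1-\pi_l)$-good map.

We have $\prod_{l\ge0}(1-\pi_l)^{-1}<2$. By induction on the order, each dyadic cube thus carries a $2$-good map satisfying (\ref{signineq}) on all its dyadic subcubes. The compactness of $\{\pm1\}^X$ completes the proof.
\end{proof}

Given $p>1$, fix $q\ge4$ with $p(1-2/q)>1$ and then an integer $L\ge2$ with
\begin{equation}\label{L}
L^{p(1-2/q)}\ge64L.
\end{equation}
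An {\it $s$-block} is a dyadic cube of order $L^s$, where $s\ge1$. A cube with center $x$ and side $\ell\le1$ has {\it type} $(s,j)$, where $s\ge1$ and $j\ge0$, if
$$
L^{s-1}<\log_2(2+1/\ell)\le L^s\quad\text{and}\quad L^{j-1}<\log_2(2+|x|)\le L^j.
$$
In the next two statements, $C$ depends only on $d$ and $p$.

\begin{lemma}\label{words}
For each $s$-block $I$ there is a countable set of ``words'' $\omega$, each with a cost $b(\omega)$ and a function $\Gamma_\omega:X\cap I\to\mathbb C$, having the following properties.
\begin{enumerate}[(a)]
\item The empty word has $b=0$ and $\Gamma=0$. The other words have $b(\omega)\ge L^s$, and $\sum_{\omega\ne\emptyset}e^{-b(\omega)}\le1$.
\item Let $0<\eta\le1$ and let $f\in L^2$ be supported in finitely many cubes of types $(s,j)$, $j\ge0$. Assume that those of type $(s,j)$ have total volume at most $2\eta L^{-p(s+j-2)}$. Then there are words $\omega(I,\tau)$, for all $s$-blocks $I$ and all $\tau\in2^{\Z}$, such that $|\hat f-\tau\Gamma_{\omega(I,\tau)}|\le\tau$ on $X\cap I$ and
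$$
\sum_I\sum_\tau\tau^2\,b(\omega(I,\tau))\le C\,64^{-s}\,\eta^{1/2}(\log N)\,\|f\|_2^2.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega_j$ be the cube of side $2^{L^j+2}$ centered at $0$. Put $q_j=qL^j$ and $\alpha_j=2^{-j}/q_j$, and let $\|\cdot\|_{(j)}$ be the norm of $L^{q_j}(\Omega_j)$. The exponentials $e_\xi(x)=e(x\cdot\xi)$ satisfy $\|e_\xi\|_{(j)}\le2^d$. For a trigonometric polynomial $u$, define
$$
\Phi(u)=\frac12\sum_{j\ge0}\alpha_j\|u\|_{(j)}^2,\qquad
G_u(\xi)=\sum_{j\ge0}\alpha_j\|u\|_{(j)}^{2-q_j}\int_{\Omega_j}|u|^{q_j-2}u\,\overline{e_\xi}\,dx,
$$
with $G_0=0$. Note that $G_{\tau u}=\tau G_u$ for $\tau>0$. By H\"older's inequality, the second derivative of $t\mapsto\frac12\|u+tv\|_{(j)}^2$ is at most $(q_j-1)\|v\|_{(j)}^2$. Hence, with $C_0=4^d$,
\begin{equation}\label{smooth}
\Phi(u+ze_\xi)\le\Phi(u)+\re\big(\bar z\,G_u(\xi)\big)+C_0|z|^2,\quad z\in\mathbb C.
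\end{equation}

Let $\ell_s=2^{-L^s}$, let $k$ be the uniform probability density on $Q_{\ell_s/2}$, and let $\chi=\hat k$. Write $I=y+[0,1/\ell_s)^d$. Then $\chi(\xi-y)\ge c_0:=(2/\pi)^d$ on $I$, and $\sum_y\chi(\xi-y)^2\le C$ on $\R^d$, the sum being over the corners $y$ of all $s$-blocks. Put $\gamma=c_0/(4C_0)$.

A {\it letter} is a triple $(\xi,\zeta,i)$ with $\xi\in X\cap I$, $\zeta^4=1$ and $i\ge0$ an integer. Its cost is $dL^s+\log N+i+4$. A word is a finite list of letters, and its cost is the sum of their costs. The sum of $e^{-\text{cost}}$ over all letters is less than $1/2$, which gives the inequalities in (a). We set
$$
u_\omega=\gamma\sum_{(\xi,\zeta,i)\in\omega}2^i\zeta e_\xi,\qquad \Gamma_\omega=G_{u_\omega}/\chi(\cdot-y).
$$

To prove (b), write $f=\sum_jf_j$ with disjoint supports, where $f_j$ is supported in the cubes of type $(s,j)$. Let $h_{I,j}=f_j*(ke_y)$ and $h=\sum_jh_{I,j}$, so that $\hat h=\hat f\,\chi(\cdot-y)$. The cubes have side at least $\ell_s$, so $h_{I,j}$ is supported in a subset of $\Omega_j$ of measure at most $C\eta L^{-p(s+j)}$. If $q_j'$ is the exponent conjugate to $q_j$, then H\"older's inequality and (\ref{L}) give
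$$
\|h_{I,j}\|_{q_j'}^2\le C\big(\eta L^{-p(s+j)}\big)^{1-2/q}\|h_{I,j}\|_2^2\le C\eta^{1/2}(64L)^{-s-j}\|h_{I,j}\|_2^2.
$$
By Plancherel's theorem, $\sum_I\|h_{I,j}\|_2^2\le C\|f_j\|_2^2$. The numbers $\Theta_I=\frac12\sum_j\alpha_j^{-1}\|h_{I,j}\|^2_{q_j'}$ therefore satisfy
\begin{equation}\label{Theta}
\sum_I\Theta_I\le C\eta^{1/2}(64L)^{-s}\|f\|_2^2.
\end{equation}
Consider the potential $\Psi(u)=\Phi(u)-\re\int h\bar u$. We have $\Psi(0)=0$, and $\Psi\ge-\Theta_I$ by the inequalities of H\"older and Young.

Start with $u=0$ and run through the levels $\tau\in2^\Z$ in decreasing order. Nothing will happen while $\tau\ge\|\hat f\|_\infty$. At level $\tau$, as long as some $\xi\in X\cap I$ satisfies
$$
|\hat f(\xi)-G_u(\xi)/\chi(\xi-y)|>\tau,
$$
choose $\zeta$ with $\zeta^4=1$ and $\re\big(\bar\zeta(\hat h(\xi)-G_u(\xi))\big)\ge c_0\tau/2$, and replace $u$ by $u+\gamma\tau\zeta e_\xi$. By (\ref{smooth}), this step decreases $\Psi$ by at least $\gamma c_0\tau^2/4$. So each level has finitely many steps, and the sum of $\tau^2$ over all steps at all levels is at most $C\Theta_I$.

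Let $\omega(I,\tau)$ list the steps made up to the end of level $\tau$, a step at level $2^i\tau$ being recorded as $(\xi,\zeta,i)$. At the end of level $\tau$ we have $u=\tau u_{\omega(I,\tau)}$, which gives the required approximation. A step at level $\tau'$ contributes
$$
\sum_{i\ge0}4^{-i}\tau'^2\,(dL^s+\log N+i+4)\le C\tau'^2L^s\log N
$$
to $\sum_\tau\tau^2b(\omega(I,\tau))$. Summing over the steps and using (\ref{Theta}), we obtain (b).
\end{proof}

The next proposition combines all the scales $s$. The difficulty is that the position of a small block inside a very large one is expensive to specify. We avoid this by paying only for blocks on which the approximation coming from the larger scales is not negligible.

\begin{proposition}\label{halving}
There is a balanced map $r$ on $X$ with the following property. If $p>1$, $\theta\in\{2^{-4},2^{-5},\dots\}$ and $c_p(E)\le\eta\le1$, then
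$$
\Big|\sum_{\xi\in X}r(\xi)|\hat f(\xi)|^2\Big|\le C\big(\theta B+\theta^{-4}\eta^{1/2}\log N\big)\|f\|_2^2,\quad f\in L^2(E),
$$
provided that $B=B(\delta_X,E)$ is finite.
\end{proposition}
\begin{proof}
Since $c_p$ increases with $p$, we may assume that $p=1+1/m$ with $m\ge1$ an integer. Write $\theta=2^{-k}$, $\theta_s=8^{-s}\theta$ and $\rho_s=128^{-s}\theta^4$. The function $\psi(y)=y^2\max(0,1-|\log_2y|)$, with $\psi(0)=0$, is Lipschitz and supported in $[1/2,2]$. It satisfies
\begin{equation}\label{partition}
\sum_{t\in2^\Z}t^2\psi(y/t)=y^2,\quad y\ge0.
\end{equation}

\medskip\noindent{\it Step 1: the choice of $r$.}
A {\it tree} $T$ rooted at an $s_0$-block $I$ is the record of the following sequence of choices. First choose a non-empty word $\omega$ for $I$, and put $H=\theta_{s_0}\Gamma_\omega$ on $X\cap I$. Then, for $s=s_0-1,\dots,1$ in turn, call an $s$-block in $I$ {\it live} if $|H|>\theta_s$ at one of its points of $X$. Reset $H$ to $0$ on the $s$-blocks that are not live. On each live $s$-block, choose a word $\omega$, possibly empty, and add $\theta_s\Gamma_\omega$ to $H$. Let $H_T$ be the final function, extended by $0$ outside $I$.

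The cost $b(T)$ is the sum of the following terms: $b(\omega)$ for the root, $\rho_s$ for each live $s$-block with the empty word, and $b(\omega)+\log(2/\rho_s)$ for each live $s$-block with a non-empty word $\omega$. At each stage the live blocks are determined by the earlier choices. Since $e^{-\rho_s}+\rho_s/2\le1$, Lemma \ref{words}(a) shows that $\sum_Te^{-b(T)}\le1$ for the trees rooted at $I$.

Apply Lemma \ref{signs} to the functions $\psi(|H_T|)$, for all $m$, $k$ and $T$, with costs $b(T)+2\log(m+1)+2\log(k+1)$. We obtain a single balanced map $r$ such that, for every tree rooted at an $s_0$-block,
\begin{equation}\label{tree}
\Big|\sum_Xr\,\psi(|H_T|)\Big|\le\theta\sum_X\psi(|H_T|)^2+3\theta^{-1}\big(b(T)+L^{s_0}+C\log(1/\theta)\big).
\end{equation}

\medskip\noindent{\it Step 2: approximation at a fixed level.}
Cover $E$ by cubes for which the sum defining $c_p(E)$ is at most $2\eta$. The cubes of type $(s,j)$ then have total volume at most $2\eta L^{-p(s+j-2)}$. As $B<\infty$, we may assume by density that $f$ is supported in finitely many of the cubes. Write $f=f_1+\dots+f_S$, where the $f_s\in L^2(E)$ have disjoint supports and $f_s$ is supported in cubes of types $(s,j)$, $j\ge0$. Let $\omega_s(I,\tau)$ be the words given by Lemma \ref{words} for $f_s$, and put $f_{>s}=\sum_{s'>s}f_{s'}$.

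Fix $t\in2^\Z$. Let $H_{S+1}=0$ and define $H_S,\dots,H_1$ on $X$ as follows. An $s$-block $I$ is live if $|H_{s+1}|>\theta_s$ somewhere on $X\cap I$. With $\omega=\omega_s(I,\theta_st)$, we put $H_s=H_{s+1}+\theta_s\Gamma_\omega$ on $I$ if $I$ is live, and $H_s=\theta_s\Gamma_\omega$ otherwise. Stage $s$ adds an error of at most $2\theta_s$, so
\begin{equation}\label{error}
|H_{s+1}-t^{-1}\hat f_{>s}|\le2\sum_{s'>s}\theta_{s'}=\tfrac27\theta_s\quad\text{on }X,\qquad0\le s\le S.
\end{equation}
Let $n_s(t)$ be the number of $\xi\in X$ with $|\hat f_{>s}(\xi)|>\theta_st/2$, and let $n(t)$ be the number with $|\hat f(\xi)|>t/4$. By (\ref{error}), there are at most $n_s(t)$ live $s$-blocks. The case $s=0$ of (\ref{error}) gives
\begin{equation}\label{psi}
\sum_X\big|\psi(|H_1|)-\psi(|\hat f|/t)\big|\le C\theta\,n(t),\qquad\sum_X\psi(|H_1|)^2\le C\,n(t).
\end{equation}

Call a block a {\it root} if it is not live and its word is non-empty. There are finitely many roots, by Lemma \ref{words}(b). Each live $s$-block lies in an $(s+1)$-block that is live or is a root, so it descends from a unique root through live blocks. A root and its descendants, with their words, form a tree. Moreover, $H_1$ is the sum of the corresponding functions $H_T$, and these have disjoint supports.

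A non-empty word on an $s$-block has $b(\omega)\ge L^s\ge s$. So the terms $\log(2/\rho_s)$ and $L^{s_0}+C\log(1/\theta)$ are each at most $C\log(1/\theta)$ times the cost of the word to which they are attached. Summing (\ref{tree}) over the trees and using (\ref{psi}), we get
$$
\Big|\sum_Xr\,\psi(|\hat f|/t)\Big|\le C\theta\,n(t)+\frac3\theta\sum_s\rho_s\,n_s(t)+\frac{C\log(1/\theta)}{\theta}\sum_s\sum_Ib\big(\omega_s(I,\theta_st)\big).
$$

\medskip\noindent{\it Step 3: summation over the levels.}
Multiply the last inequality by $t^2$ and sum over $t\in2^\Z$. Since $f$ and $f_{>s}$ belong to $L^2(E)$, we have
$$
\sum_tt^2n(t)\le CB\|f\|_2^2,\qquad\sum_tt^2n_s(t)\le C\theta_s^{-2}B\|f\|_2^2.
$$
As $\theta^{-1}\rho_s\theta_s^{-2}=2^{-s}\theta$, the first two terms contribute at most $C\theta B\|f\|_2^2$. By Lemma \ref{words}(b), the third contributes at most
$$
\frac{C\log(1/\theta)}{\theta}\sum_s\theta_s^{-2}\,64^{-s}\eta^{1/2}(\log N)\|f_s\|_2^2\le C\theta^{-4}\eta^{1/2}(\log N)\|f\|_2^2.
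$$
In view of (\ref{partition}), this completes the proof.
\end{proof}

We now state the main result of this section. Theorem \ref{universal} is the case $W=1$.

\begin{theorem}\label{weighted}
Let $W:\R^d\to\{0,1,\dots,M\}$ be constant on each unit cube. There is a set $\Lambda$, with exactly $W(n)$ points in each cube $n+[0,1)^d$, such that for every $p>1$ and every measurable set $E$ with $c_p(E)\le1$,
\begin{equation}\label{main}
\Big|\sum_{\lambda\in\Lambda}|\hat f(\lambda)|^2-\int|\hat f|^2W\,d\xi\Big|\le C_{d,p,M}\,c_p(E)^{1/10}\|f\|_2^2,\quad f\in L^2(E).
\end{equation}
\end{theorem}
\begin{proof}
Let $J$ be a multiple of $d$, and let $X_J$ consist of the points $\xi\in2^{-J/d}\Z^d$, each repeated $W(\xi)$ times. For $i=J,\dots,1$, apply Proposition \ref{halving} to $X_i$ with $N=2^iM$, and let $X_{i-1}$ be the half on which $r=1$. Thus $X_i$ has $2^iW(n)$ points in $n+[0,1)^d$.

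Suppose first that $E$ is bounded, and put $\eta=c_p(E)>0$. Let $S_i(f)=2^{-i}\sum_{X_i}|\hat f|^2$, and let $\beta_i$ be the supremum of $S_i$ on the unit ball of $L^2(E)$. We have $S_{i-1}(f)-S_i(f)=2^{-i}\sum_{X_i}r|\hat f|^2$. Take for $\theta$ the largest power of $2$ not exceeding $\eta^{1/10}2^{-i/5}/16$. Then
\begin{equation}\label{step}
|S_{i-1}(f)-S_i(f)|\le C\eta^{1/10}2^{-i/5}(\beta_i+i)\|f\|_2^2.
\end{equation}
For large $J$, Parseval's identity gives $\beta_J\le M$. By (\ref{step}),
$$
\beta_{i-1}+1\le(\beta_i+1)(1+Ci2^{-i/5}),
$$
so all the $\beta_i$ are bounded by a constant depending only on $d,p,M$. Summing (\ref{step}), we get $|S_0(f)-S_J(f)|\le C\eta^{1/10}\|f\|_2^2$.

Let $J\to\infty$ along a subsequence for which the points of $X_0$ converge in each closed unit cube, and let $\xi_1,\xi_2,\dots$ be the limit points, with multiplicity. The subsequence does not depend on $E$ or $p$. Since $f$ has compact support, $\sum_n\sup_{n+[0,1]^d}|\hat f|^2<\infty$. By dominated convergence, (\ref{main}) holds for the family $(\xi_k)$.

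Choose distinct points $\lambda_k$, in the interiors of the respective cubes, with $|\lambda_k-\xi_k|\le2^{-k}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_k|\hat f(\lambda_k)-\hat f(\xi_k)|^2&\le\|f\|_2^2\int_E\sum_k\min(2,2\pi2^{-k}|x|)^2\,dx\\
&\le C\|f\|_2^2\int_E\log_2(2+|x|)\,dx\le C\eta\|f\|_2^2.
\end{align*}
So (\ref{main}) holds for $\Lambda=\{\lambda_k\}$ and all bounded $E$. For unbounded $E$, apply this to the sets $E\cap Q_R$. Fatou's lemma gives $B(\delta_\Lambda,E)<\infty$, and (\ref{main}) follows by density.
\end{proof}

\section{Fourier frames on neighborhoods of uncountable sets}

Let $K$ be compact and uncountable. We will build a weight that satisfies (\ref{criterion}) but is correlated with Gaussian fields whose spectrum lies in $K$. The uniformity in $t$ is obtained by erasing bad blocks, in the spirit of Jewett's construction of uniquely ergodic models \cite{Je}.

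Fix an integer $k\ge2$ and a small number $\beta>0$. The set $K$ contains a perfect set, and hence a Cantor set $K'$ of Hausdorff dimension $0$ and diameter less than $\beta$. After a translation, we may assume that $0\in K'$. Let $\sigma$ be a non-atomic probability measure on $K'$ and let $(\varphi_i)$ be an orthonormal basis of $L^2(\sigma)$. With independent standard complex Gaussian variables $\gamma_i$, define
$$
Z(\xi)=\sum_i\gamma_i\int\varphi_i(x)\,e(-x\cdot\xi)\,d\sigma(x).
$$
This is a stationary Gaussian field with covariance $\hat\sigma$. Each $|Z(\xi)|^2$ is exponentially distributed with mean $1$, and
\begin{equation}\label{osc}
\E|Z(\xi)-Z(\xi')|^2\le(2\pi\beta|\xi-\xi'|)^2.
\end{equation}
The series for $Zg_\epsilon$ converges in $L^2(\mathbb P\times d\xi)$. Hence $Zg_\epsilon$ is almost surely the Fourier transform of a function in $L^2(K'_\epsilon)$.

Let $Z_1,\dots,Z_k$ be independent copies of $Z$, and let $T^n$, $n\in\Z^d$, be the shifts of the process $(Z_j(n))_{j,n}$. The following lemma is standard. Its second part is the uniform Wiener--Wintner argument (see \cite{Bo1}).

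\begin{lemma}\label{WW}
For each integer $N_0\ge1$, the action of $N_0\Z^d$ by shifts is ergodic. If $Y$ is a bounded real function of the process with $\E Y=0$, and $Y_m=Y\circ T^{N_0m}$, then
$$
\sup_{x\in\R^d}\Big|N^{-d}\sum_{m\in[0,N)^d}Y_m\,e(m\cdot x)\Big|\to0\quad\text{in probability as }N\to\infty.
$$
\end{lemma}
\begin{proof}
By Wiener's lemma, $|\hat\sigma(n)|$ has mean value zero on $\Z^d$. The same is then true of $|\operatorname{Cov}(U,U'\circ T^n)|$ when $U,U'$ have the form $e^{iG}$, with $G$ a real linear form in finitely many values of the process. By density it is true for all $U,U'\in L^2$, and it remains true on the sublattice $N_0\Z^d$. This implies ergodicity.

By van der Corput's inequality, the square of the supremum is at most
$$
H^{-2d}\sum_{h,h'\in[0,H)^d}\Big|N^{-d}\sum_{m\in[0,N)^d}Y_{m+h}Y_{m+h'}\Big|+O(H/N).
$$
As $N\to\infty$, this tends in $L^2$ to $H^{-2d}\sum_{h,h'}|\E Y_hY_{h'}|$, which is small for large $H$.
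\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
By Proposition \ref{ctble}, it suffices to prove the last assertion. Let $V_0(n)$ be the vector, indexed by the permutations $\tau$ of $\{1,\dots,k\}$, with coordinates
$$
V_0(n)_\tau=k!\,\mathbf 1\big\{|Z_{\tau(1)}(n)|<\dots<|Z_{\tau(k)}(n)|\big\}-1.
$$
Almost surely these coordinates have sum zero. We define integers $1=N_0,N_1,\dots$ and processes $V_s$ inductively. Given a multiple $N_{s+1}$ of $N_s$, call a cube $I=N_{s+1}(m+[0,1)^d)$, $m\in\Z^d$, {\it bad} if
\begin{equation}\label{bad}
\max_\tau\sup_x\Big|\sum_{n\in I}V_s(n)_\tau\,e(n\cdot x)\Big|>2^{-s}N_{s+1}^d.
\end{equation}
Put $V_{s+1}=0$ on the bad cubes and $V_{s+1}=V_s$ on the others.

A permutation of the fields $Z_j$ preserves their joint law and the bad cubes, and these permutations act transitively on the coordinates of $V_s(n)$. The coordinates have sum zero, so $\E V_s(n)=0$. Also, $V_s(n+N_sm)=V_s(n)\circ T^{N_sm}$. Applying Lemma \ref{WW} to each residue class modulo $N_s$, we can choose $N_{s+1}$ so that a given cube is bad with probability at most $2^{-s-1}\beta$.

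Let $V=\lim_sV_s$. For $\xi\in n+[0,1)^d$, put
$$
W(\xi)=1+V(n)_{\rm id},\qquad W_0(n)=1+V_0(n)_{\rm id}.
$$
Then $W$ takes values in $\{0,1,k!\}$ and $\mathbb P(W(n)\ne W_0(n))\le\beta$. On each cube $I$ of side $N_{s+1}$ as above, $V$ equals $V_{s+1}$ or vanishes identically. So (\ref{bad}) never holds with $V$ in place of $V_s$. It follows that $W\,d\xi$ satisfies (\ref{criterion}) and belongs to $\F(\R^d,1,1)$.

We now estimate its limiting bounds at $K'$. By symmetry,
$$
\E\,W_0(n)|Z_1(n)|^2=\E\min_j|Z_j(n)|^2=\frac1k,\qquad
\E\,W_0(n)|Z_k(n)|^2=\E\max_j|Z_j(n)|^2=h_k,
$$
where $h_k=1+\frac12+\dots+\frac1k$. By (\ref{osc}) and the Cauchy--Schwarz inequality,
$$
\E\big|W(\xi)|Z_j(\xi)|^2-W_0(n)|Z_j(n)|^2\big|\le C\,k!\,\beta^{1/2},\quad\xi\in n+[0,1)^d,
$$
and the same bound holds with $W$ and $W_0$ replaced by $1$. The weights $\int_{n+[0,1)^d}|g_\epsilon|^2$ have sum $1$ and are asymptotically invariant under shifts as $\epsilon\to0$. Hence, by the mean ergodic theorem, the random variable
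$$
\Delta_\epsilon=\Big|\int|Z_1g_\epsilon|^2W-\frac1k\Big|+\Big|\int|Z_kg_\epsilon|^2W-h_k\Big|+\sum_{j\in\{1,k\}}\Big|\int|Z_jg_\epsilon|^2-1\Big|
$$
satisfies $\limsup_{\epsilon\to0}\E\Delta_\epsilon\le C\,k!\,\beta^{1/2}$. This is less than $1/k$ if $\beta$ was chosen small enough. By Fatou's lemma, $\liminf_{m\to\infty}\Delta_{1/m}<1/k$ with positive probability. For such a realization,
$$
A_{K'}(W\,d\xi)\le\frac2{k-1},\qquad B_{K'}(W\,d\xi)\ge\frac{kh_k-1}{k+1}.
$$

Finally, let $\Lambda$ be given by Theorem \ref{weighted} for this $W$. The measures $\delta_\Lambda$ and $W\,d\xi$ have the same limiting frame bounds at $K'$ and at every finite set, since these sets have dimension $0$. As $A_K\le A_{K'}$ and $B_K\ge B_{K'}$, it remains only to take $k$ large.
\end{proof}

\section{Obstructions to uniform frame bounds}

Throughout this section, $\Lambda$ is as in Theorem \ref{sharp} and $\mathbf e_1=(1,0,\dots,0)$.

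\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $T\ge2$ be an integer and let $0<\epsilon<1/2$. Since $\delta_\Lambda$ is translation-bounded,
$$
\sum_{\lambda\in\Lambda}|g_\epsilon(\lambda)|^2\le C,\qquad\sum_{|\lambda|>T/\epsilon}|g_\epsilon(\lambda)|^2\le C/T,
$$
and the number $n$ of points of $\Lambda$ with $|\lambda|\le T/\epsilon$ is at most $C(T/\epsilon)^d$. By Dirichlet's theorem, there is an integer $1\le k\le T^n$ such that $|1-e(-k\lambda\cdot\mathbf e_1)|\le2\pi/T$ for all these points.

Let $E=Q_\epsilon\cup(k\mathbf e_1+Q_\epsilon)$. The function $f\in L^2(E)$ with $\hat f(\xi)=(1-e(-k\xi\cdot\mathbf e_1))g_\epsilon(\xi)$ has $\|f\|_2^2=2$ and $\sum_\Lambda|\hat f|^2\le C/T$. On the other hand, $c_p(E)\le C_T\,\epsilon^{d(1-p)}\log^p(1/\epsilon)$. Choose $T$ large and then $\epsilon$ small.
\end{proof}

For part (b) we need two lemmas. The first is a form of the cube lemma of Hilbert and Szemer\'edi \cite{Sz}. Our use of it parallels Bourgain's argument for the Walsh system, presented in the appendix of \cite{GMPT}.

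\begin{lemma}\label{cube}
Let $S\subset\R^d$ be measurable with $\D^+(\mathbf 1_S\,d\xi)>0$, and let $D\ge1$ be an integer. There are positive integers $n_i$ and points $t_m\in\R^d$ such that
\begin{equation}\label{lacunary}
n_{i+1}\ge(D+2)\,n_i,\qquad\log n_m\le C2^m,
\end{equation}
and $t_m+(\omega_1n_1+\dots+\omega_mn_m)\mathbf e_1\in S$ for all $m\ge1$ and $\omega\in\{0,1\}^m$.
\end{lemma}
\begin{proof}
For $Y\subset\R^d$, let
$$
\rho(Y)=\limsup_{N\to\infty}\sup_t\frac1N\#\{0\le j<N:\ t+j\mathbf e_1\in Y\}.
$$
By Fubini's theorem, $\rho(S)>0$. Put $S_0=S$ and $n_0=1$. Suppose that $\rho_m=\rho(S_m)>0$, and let $n=(D+2)n_m$ and $J=\lceil2/\rho_m\rceil$. Along progressions realizing $\rho_m$, each of the sets $S_m-jn\mathbf e_1$, $0\le j<J$, has density $\rho_m$. By the Cauchy--Schwarz inequality, two of them have an intersection $Y$ with $\rho(Y)\ge\rho_m^2-\rho_m/J\ge\rho_m^2/2$.

So there is an integer $n_{m+1}\in[n,Jn]$ for which $S_{m+1}=S_m\cap(S_m-n_{m+1}\mathbf e_1)$ has $\rho(S_{m+1})\ge\rho_m^2/2$. Then $\rho_m\ge(\rho_0/2)^{2^m}$, which gives (\ref{lacunary}). Any $t_m\in S_m$ has the required property.
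\end{proof}

\begin{lemma}\label{riesz}
Let $0<p<1/\log2-1$. There is an integer $D\ge1$ with the following property. Suppose that (\ref{lacunary}) holds, and let $R_m(t)=\prod_{i\le m}(1+\cos2\pi n_it)$. For each $\beta>0$ there is a closed $1$-periodic set $Y\subset\R$ such that
\begin{enumerate}[(a)]
\item $c_p\big((Y\times\R^{d-1})\cap Q_R\big)=0$ for all $R>0$;
\item $\limsup_m\int_{[0,1]\setminus U}R_m\,dt\le\beta$ for every open $1$-periodic set $U\supset Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a$ with $p\log2<a<1-\log2$. We have
$$
\int_0^1(1+\cos2\pi t)\log(1+\cos2\pi t)\,dt=1-\log2.
$$
So there are $v(t)=1+\kappa\cos2\pi t$, with $0<\kappa<1$, and a real trigonometric polynomial $\varphi\le\log v$ such that
$$
a':=\int_0^1\varphi(t)(1+\cos2\pi t)\,dt>a.
$$
Let $D\ge1$ bound the degree of $\varphi$. By (\ref{lacunary}), $\int_0^1\prod_iP_i(n_it)\,dt=\prod_i\int_0^1P_i$ for trigonometric polynomials $P_i$ of degree at most $D+1$.

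Let $\sigma$ be the weak limit of the Riesz products $R_m\,dt$ on $\R/\Z$. With respect to $\sigma$, the functions $\varphi(n_it)$ are uniformly bounded and uncorrelated, with mean $a'$. By the strong law of large numbers for such sequences, the closed set
$$
Y=\Big\{t:\ \sum_{i\le m}\varphi(n_it)\ge am\ \text{ for all }m\ge m_0\Big\}
$$
has $\sigma(Y)\ge1-\beta$ if $m_0$ is large. This gives (b).

Let $m\ge m_0$. At a point within $1/n_m$ of $Y$ we have $\sum_{i\le m}\varphi(n_it)\ge am-C$, and hence $\prod_{i\le m}v(n_it)\ge e^{am-C}$. This product has mean $1$, so these points have measure at most $Ce^{-am}$ in each period. The set in (a) is thus covered by $C_R\,n_m^de^{-am}$ open cubes of side $2/n_m$. Its content is at most $C_R\,e^{-am}2^{pm}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Choose a smooth function $G$ with $\|G\|_2=1$ and $|G(0)|^2>4/\delta$, supported in a ball centered at $0$ of small radius less than $1/2$. Let $U(t)=\sum_{\lambda\in\Lambda}|G(\lambda-t)|^2$. Since $0<\D^+(\delta_\Lambda)<\infty$, both sets
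$$
S_-=\{U=0\},\qquad S_+=\{U\ge4/\delta\}
$$
have positive upper Beurling density if the radius is small enough. Let $S$ be one of them. Take $D$ from Lemma \ref{riesz} and $n_i$, $t_m$ from Lemma \ref{cube}, and define $f_m$ by
$$
\hat f_m(\xi)=2^{-m/2}\sum_{\omega\in\{0,1\}^m}G\big(\xi-t_m-(\omega_1n_1+\dots+\omega_mn_m)\mathbf e_1\big).
$$
The terms have disjoint supports. So $\|f_m\|_2=1$, and $\sum_\Lambda|\hat f_m|^2$ is an average of values of $U$ on $S$. Also $|f_m(x)|^2=|\check G(x)|^2R_m(x_1)$, where $\check G$ is the inverse Fourier transform of $G$.

Let $K=(Y\times\R^{d-1})\cap Q_R$, with $Y$ given by Lemma \ref{riesz} for a number $\beta$. For $0<\epsilon<1$, let $u_m$ be the part of $f_m$ outside $K_\epsilon$. All unit cubes have the same Bessel bound, so
$$
\|u_m\|_2+\Big(\sum_\Lambda|\hat u_m|^2\Big)^{1/2}\le C\sum_I\|u_m\|_{L^2(I)},
$$
where $I$ runs over the unit cubes. The numbers $s_I=\sup_I|\check G|$ are summable, and $\|u_m\|_{L^2(I)}\le s_I$. If $I\subset Q_{R-1}$, then Lemma \ref{riesz}(b) gives $\limsup_m\|u_m\|_{L^2(I)}\le\beta^{1/2}s_I$. By choosing $R$ large and $\beta$ small, we can thus make the upper limit of the right-hand side as small as we wish, independently of $\epsilon$.

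Testing the frame inequalities on $f_m-u_m\in L^2(K_\epsilon)$, we obtain $A_K(\delta_\Lambda)\le\delta$ when $S=S_-$, and $B_K(\delta_\Lambda)\ge1/\delta$ when $S=S_+$. The union of these two compact sets has all the required properties.
\end{proof}

\end{document}
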